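\documentclass[11pt]{article}

\usepackage{palatino}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Zeroes}{Zeroes}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Spinc}{\Spin^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
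\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Rhat}{\widehat{R}}

\begin{document}

\title{Quantisation commutes with reduction\\ for non-proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For noncompact Lie groups, the principle that quantisation commutes with reduction has been studied under the hypothesis that the action is proper. We prove a version for arbitrary smooth actions by connected, linear reductive groups, in which the properness hypothesis is on the moment map instead. The group need not have a discrete series. The quantisation is decomposed into tempered representations with real infinitesimal character, and the multiplicities are shown to be indices of reduced spaces, up to local corrections. These corrections vanish under an inequality of Benoist--Kobayashi type, and, for the discrete series, as soon as the generic stabiliser is solvable.
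\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

Let a compact, connected Lie group $K$ act on an even-dimensional $\Spinc$-manifold $M$, with a proper moment map $\mu_K$. After a deformation by the vector field induced by $\mu_K$, the Dirac operator on $M$ has an index
\[
Q_K(M)\in\Rhat(K),
\]
a formal sum of irreducible representations with finite multiplicities. The statement that \emph{quantisation commutes with reduction} expresses these multiplicities as indices of Dirac operators on reduced spaces. It goes back to Guillemin and Sternberg \cite{GS}. For compact symplectic manifolds it was proved in \cite{Meinrenken, MS, TZ}, for noncompact ones in \cite{MZ, ParadanII}, and for $\Spinc$-manifolds in \cite{HSDuke, PVActa}.

Hochs and Landsman \cite{HL} proposed a version for noncompact groups $G$. Results for proper actions with compact orbit spaces were obtained in \cite{Hochs, MathaiZhang}, and results for noncompact orbit spaces in \cite{HM, HSII, HSIII, ParadanDS}. The papers \cite{HSII, HSIII} rest on the index constructed by Hochs and Song in \cite{HSI}. That index lies in a $K$-homology group isomorphic to $\Rhat(K)$, for a maximal compact subgroup $K<G$. The motivation in \cite{HSI} was to reach nontrivial representations of $G$, with cotangent bundles of homogeneous spaces and coadjoint orbits of larger groups as intended applications.

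Two obstacles stand between these results and that goal.
\begin{enumerate}
\item The action has to be \emph{proper}, so that invariant Dirac operators exist. This excludes coadjoint orbits with noncompact stabilisers, symplectic vector spaces, and the cotangent bundle of $\Gamma\backslash G$ for a lattice $\Gamma$.
\item For reductive groups, the multiplicities computed are those of the trivial representation, of discrete series representations, or of generators of the $K$-theory or $K$-homology of the reduced group $C^*$-algebra. Many tempered representations are invisible to those generators. The spherical principal series of $\mathrm{SL}(2,\R)$ is an example.
\end{enumerate}
A step beyond proper actions was taken by Hochs, Song and Wu \cite{HSW}. They realised restrictions of tempered representations to $K$ as indices on homogeneous spaces, such as regular coadjoint orbits. What has been missing, as far as we know, is a theorem that decomposes the quantisation of a general $G$-manifold into these building blocks.

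\subsection*{The main result}

We prove such a theorem; see Table \ref{table intro}. Let $G$ be connected, linear and reductive, with Cartan decomposition $\kg=\kk\oplus\kp$, and let $T<K$ be a maximal torus. Let $G$ act smoothly on $M$, with an equivariant moment map $\mu\colon M\to\kg^*\cong\kg$, whose component in $\kk$ is $\mu_K$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $M/G$ compact & $M/G$ noncompact\\
\hline
$G$ compact & \cite{Meinrenken, MS, PVActa, TZ} & \cite{HSDuke, MZ, ParadanII}\\
\hline
$G$ noncompact, proper action & \cite{Hochs, HL, MathaiZhang} & \cite{HM, HSII, HSIII, ParadanDS}\\
\hline
$G$ reductive, any action & \multicolumn{2}{c|}{Theorem \ref{thm main}}\\
\hline
\end{tabular}
\caption{Quantisation commutes with reduction}\label{table intro}
\end{table}

An irreducible tempered representation $\pi$ with real infinitesimal character is called \emph{tempiric} (see \cite{Afgoustidis, BHY}). These are the irreducible tempered representations whose continuous parameter is zero. They include the discrete series, and every series of tempered representations has such members. Each has a parameter $\lambda\in\kt$. With $\kp_\lambda$ the centraliser of $\lambda$ in $\kp$, we define the reduced space at $\pi$ as
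\[
M_\pi:=\mu^{-1}(\lambda+\kp_\lambda)/T.
\]
For the discrete series, $\kp_\lambda=0$ and this is the usual reduced space. In general, it involves the orbits for all values of the continuous parameter at once.

Call $M$ \emph{tempered} if, whenever $\beta\in\kk$ fixes a point $m\in M$, the sum of the absolute values of the eigenvalues of $\beta$ on $T_mM$ is at least the corresponding sum for $\ad(\beta)$ on $\kg$. If $\mu_K$ is proper and $M$ is tempered, then our result states that
\begin{equation}\label{eq intro}
Q_K(M)=\sum_{\pi\text{ tempiric}}Q(M_\pi)\,\pi|_K.
\end{equation}
The restrictions $\pi|_K$ are linearly independent, so the left hand side determines each index $Q(M_\pi)$.

Theorem \ref{thm main} is more general in two ways. First, it applies to manifolds that are not tempered, and locates the points that can contribute corrections. For the discrete series, there are no such points if the generic stabiliser is solvable. Secondly, for a given $\pi$, the map $\mu_K$ only has to be proper on $\mu^{-1}(\kk+\kp_\lambda)$. For the discrete series, properness of $\mu$ is therefore enough.

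The result has its limits. We do not construct an action of $G$ on the kernel of an operator, and we do not determine continuous parameters. The numbers we compute are multiplicities summed over all values of the continuous parameter, see Remark \ref{rem count}. Also, \eqref{eq intro} can fail for manifolds that are not tempered, see Example \ref{ex sharp}.

\subsection*{Overview}

Section \ref{sec prelim} contains the results we use from the literature: Vogan's theory of lowest $K$-types, and the localisation formula of Paradan and Vergne. Multiplicities are defined, and the results are stated, in Section \ref{sec result}. The representation-theoretic part of the proof is in Section \ref{sec decomp}, and the geometric part in Section \ref{sec local}.

\section{Preliminaries}\label{sec prelim}

Throughout, $G$ is a closed, connected subgroup of $\mathrm{GL}(n,\R)$ that is stable under transposition, and $K=G\cap\mathrm{O}(n)$. We identify $\kg^*$ with $\kg$ using the invariant form $(X,Y)=-\tr(XY)$, which is positive definite on $\kk$. A weight of $T$ is viewed as the element $\nu\in\kt$ such that $X\in\kt$ acts by $\ii(\nu,X)$. We fix positive roots for $(\kk,\kt)$. Let $\rho_c$ be half their sum, and $\kn_c\subset\kk_\C$ the sum of their root spaces. Centralisers and stabilisers are indicated by subscripts.

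\subsection{Weights and polytopes}

If $\beta\in\kk$, and $V$ is a real representation of the torus generated by $\beta$, we set
\[
h_V(\beta):=\tfrac14\sum|a|.
\]
The sum is over the eigenvalues $a$ of $\beta$ on $V_\C$, with multiplicities. This number is additive in $V$. If $V$ is a representation of $T$, with nonzero weights $\pm\alpha_1,\dots,\pm\alpha_l$, then $h_V|_\kt$ is the support function of the polytope
\[
P_V:=\sum_{j=1}^l[-\alpha_j/2,\alpha_j/2]\subset\kt.
\]
For instance, $h_\kk(\beta)=(\rho_c,\beta)$ for dominant $\beta$. We write $r$ for the maximum of $h_\kg$ on the unit sphere in $\kk$.

\subsection{Tempiric representations}

Let $\eta$ be the highest weight of an irreducible representation of $K$. Let $z$ be the point of $P_\kg$ nearest to $\eta+2\rho_c$, and set
\[
\lambda(\eta):=\eta+2\rho_c-z.
\]
This is Vogan's parameter. Indeed, Proposition 5.3.3 in \cite{VoganBook} gives that parameter in the form $\eta+2\rho_c-\rho+\frac12\sum c_j\beta_j$. Here $\rho$ is the half sum of a positive system for $\kg$ for which both $\eta+2\rho_c$ and the parameter are dominant, $0\le c_j\le1$, and the $\beta_j$ are distinct positive imaginary roots orthogonal to the parameter. So $\rho-\frac12\sum c_j\beta_j$ lies in $P_\kg$ and maximises the inner product with the parameter there, which characterises $z$. (Compare \cite{SRV}.) In particular, $\lambda(\eta)$ is dominant for $K$.

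\begin{theorem}[Vogan]\label{thm Vogan}
There is a bijection $\eta\mapsto\pi_\eta$ from the dominant weights of $K$ onto the equivalence classes of tempiric representations of $G$, with the following properties.
\begin{enumerate}[(a)]
\item The $K$-type $\eta$ occurs once in $\pi_\eta$. All other $K$-types $\nu$ of $\pi_\eta$ satisfy $\|\lambda(\nu)\|>\|\lambda(\eta)\|$.
\item The infinitesimal character of $\pi_\eta$ is $\lambda(\eta)$, viewed as a functional on the Cartan subalgebra of $\kg$ containing $\kt$.
\end{enumerate}
\end{theorem}
See Chapter 6 of \cite{VoganBook}, and \cite{VoganBranching}. Only finitely many $\eta$ have $\|\lambda(\eta)\|$ below a given bound. So by (a), every element of $\Rhat(K)$ can be written uniquely as a formal sum $\sum_\pi a_\pi\,\pi|_K$ over the tempiric representations, with $a_\pi\in\Z$.

For $\pi=\pi_\eta$, we use the following notation. We write $\lambda:=\lambda(\eta)$. Let $\ku\subset\kg_\C$ be the sum of the weight spaces for the weights $\alpha$ with $(\alpha,\lambda)>0$. Write $\ku=\ku_\kk\oplus\ku_\kp$, with $\ku_\kk\subset\kk_\C$ and $\ku_\kp\subset\kp_\C$. Half the sum of the weights of such a space is denoted by $\rho(\ku)$, $\rho(\ku_\kk)$ or $\rho(\ku_\kp)$. Define $y\in\kt$ by
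\begin{equation}\label{eq y}
\eta+\rho_c=\lambda+\rho(\ku_\kp)+y.
\end{equation}
The representation $\pi$ belongs to the discrete series precisely if $\kg_\lambda=\kt$. Then $\lambda$ is its Harish-Chandra parameter. Because $G$ is linear, $\lambda$ then pairs to a nonzero integer with every coroot.

\subsection{Localised indices}\label{sec loc ind}

Let $X$ be an even-dimensional Riemannian $K$-manifold with an equivariant $\Spinc$-structure, spinor bundle $\cS_X$ and Clifford action $c$. Let $W\to X$ be a $\Z_2$-graded, equivariant Hermitian vector bundle. A \emph{potential} is an odd, skew-adjoint, equivariant endomorphism $\Theta$ of $W$. We write $X_\Theta$ for the set where $\Theta$ is not invertible. The zero potential is allowed.

An equivariant map $\psi\colon X\to\kk$ induces the vector field $v^\psi_x=\frac{d}{dt}\big|_{t=0}\exp(-t\psi(x))x$. On the graded tensor product $\cS_X\otimes W$, consider the symbol
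\begin{equation}\label{eq symbol}
\sigma(x,u)=c(u-v^\psi_x)\otimes1+1\otimes\Theta_x,\qquad u\in T_xX.
\end{equation}
If $u$ is orthogonal to the orbit through $x$, then $\sigma(x,u)$ is invertible unless $u=0$ and $x$ lies in
\[
Z(\psi):=\Zeroes(v^\psi)\cap X_\Theta.
\]
A \emph{piece} is a compact, $K$-invariant, relatively open subset $Z\subset Z(\psi)$. On a small neighbourhood of a piece, $\sigma$ is transversally elliptic. So it has an index \cite{Atiyah}
\[
\ind_K(Z)\in\Rhat(K).
\]
We write $\ind_K(Z)^K$ for the multiplicity of the trivial representation. If $\Theta=0$, then $\ind_K(Z)$ is the index of a deformed Dirac operator, by Braverman's index theorem \cite{Braverman}.

The index is additive in $Z$, and only depends on the data near $Z$. If $U\subset X$ is open, invariant and relatively compact, then the index of $Z(\psi)\cap U$ is constant along any homotopy of the data during which $Z(\psi)$ does not meet $\partial U$.

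We say that $\psi$ is a \emph{moment map} if it is one for some invariant closed two-form, which may be degenerate. Then $(\psi,\beta)$ is locally constant on the fixed point set $X^\beta$, for all $\beta\in\kk$.

\begin{lemma}\label{lem finite}
If $\psi$ is a moment map, then it maps every compact subset of $\Zeroes(v^\psi)$ into finitely many adjoint orbits.
\end{lemma}
\begin{proof}
We may assume that the subset is invariant, and consider only points $x$ with $\psi(x)\in\kt$. Then $\psi(x)\in\kt_x$. The projection of $\psi$ to $\kt_x$ is constant on the connected component of $X^{\kt_x}$ containing $x$. As $x$ ranges over a compact set, only finitely many algebras $\kt_x$ and such components occur.
\end{proof}

\begin{theorem}[Paradan, Paradan--Vergne]\label{thm PV}
Suppose that $\Theta=0$ and that $\psi$ is a moment map. Let $Z$ be a piece with $\psi(Z)=\Ad(K)\beta$.
\begin{enumerate}[(a)]
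\item If $\beta\ne0$, then
\[
\ind_K(Z)=\Ind_{K_\beta}^K\Bigl(A\otimes\sum_j(-1)^j\Lambda^j(\kk/\kk_\beta)_\C\Bigr).
\]
Here $A\in\Rhat(K_\beta)$ is the index, localised at $Z\cap\psi^{-1}(\beta)$, of the Clifford module $\cS_\beta\otimes W\otimes\Sym(\cN)$ on $X^\beta$. The normal bundle $\cN$ of $X^\beta$ has the complex structure for which the weights of $\beta$ are positive, and $\cS_\beta\subset\cS_X|_{X^\beta}$ is the eigenbundle for the largest weight of $\beta$.
\item Suppose that $\beta=0$ and that $\psi$ is a submersion along $Z$. Then $Z/K$ is an orbifold, and $\ind_K(Z)^K$ is the index of the Dirac operator on the Clifford module $E\to Z/K$ determined by $(\cS_X\otimes W)|_Z\cong q^*E\otimes\Lambda\kk_\C$, with $q$ the quotient map.
\end{enumerate}
\end{theorem}
This is the non-abelian localisation formula of \cite{ParadanLoc, PVWitten}; see also Section 4 of \cite{PVActa}.

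\section{Multiplicities and the main result}\label{sec result}

From now on, $G$ acts smoothly on an even-dimensional manifold $M$ with a $K$-equivariant $\Spinc$-structure, with spinor bundle $\cS$. We fix a smooth, $G$-equivariant map
\[
\mu\colon M\to\kg.
\]
We assume that its component $\mu_K$ in $\kk$ is a $\Spinc$-moment map. This means that for some $K$-invariant Hermitian connection $\nabla$ on the determinant line bundle,
\[
2\ii(\mu_K,\beta)=\mathcal{L}_\beta-\nabla_{\beta^M}\qquad\text{for all }\beta\in\kk.
\]
If $G$ acts on that line bundle, preserving $\nabla$ and the metric, then the same formula defines $\mu$. In particular, the assumptions hold for a prequantised Hamiltonian $G$-manifold with a $K$-equivariant metaplectic structure. We do not assume that $M$ has a $G$-invariant Riemannian metric.

If $\mu_K$ is proper, then $Q_K(M)\in\Rhat(K)$ is the sum, over dominant $\beta$, of the indices of the pieces $\Zeroes(v^{\mu_K})\cap\mu_K^{-1}(\Ad(K)\beta)$, for $W=M\times\C$. This is the index studied in \cite{HSDuke}. Every $K$-type occurs in finitely many terms, as also follows from Proposition \ref{prop vanish} below.

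\subsection{The multiplicity index}\label{sec mult}

Fix a tempiric representation $\pi=\pi_\eta$.

\begin{definition}
The manifold $M$ is \emph{$\pi$-proper} if the restriction of $\mu_K$ to $\mu^{-1}(\kk+\kp_\lambda)$ is proper.
\end{definition}
This holds for all $\pi$ if $\mu_K$ is proper, and for all $\pi$ in the discrete series if $\mu$ is proper. Suppose that $M$ is $\pi$-proper.

We apply Subsection \ref{sec loc ind} to $X:=M\times K/T\cong K\times_TM$, with
\[
\cS_X:=\cS\boxtimes\bigl(K\times_T(\Lambda\kn_c)^*\bigr),\qquad
W:=K\times_T\bigl(M\times(\C_{-\eta}\otimes\Lambda\ku_\kp)\bigr).
\]
The space $\Lambda\ku_\kp$ is a spinor module for the Euclidean space $\kp/\kp_\lambda$. Let $\Theta$ be the potential that at $(m,eT)$ is the Clifford action by the image of $\mu(m)$ in $\kg/(\kk+\kp_\lambda)=\kp/\kp_\lambda$. Then
\[
X_\Theta=K\times_T\mu^{-1}(\kk+\kp_\lambda).
\]
For $\xi\in\kt$, consider the moment map
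\[
\psi_\xi(m,kT):=\mu_K(m)-\Ad(k)\xi.
\]
It is proper on $X_\Theta$. By Lemma \ref{lem finite}, the set $Z(\psi_\xi)$ is the disjoint union of the pieces
\[
Z_{\xi,\beta}:=Z(\psi_\xi)\cap\psi_\xi^{-1}(\Ad(K)\beta),
\]
for dominant $\beta\in\kt$, and only finitely many $\beta$ in any bounded set occur. We will see in Lemma \ref{lem estimate} that only finitely many terms are nonzero in
\begin{equation}\label{eq I}
I(\xi):=\sum_\beta\ind_K(Z_{\xi,\beta})^K.
\end{equation}

\begin{definition}
The \emph{multiplicity of $\pi$ in the quantisation of $M$} is $m_\pi(M):=I(0)$.
\end{definition}
This is a global index, defined with the same deformation as $Q_K(M)$. The name is justified by the following fact, proved in Section \ref{sec decomp}.

\begin{proposition}\label{prop coeff}
If $\mu_K$ is proper, then $Q_K(M)=\sum_\pi m_\pi(M)\,\pi|_K$, where $\pi$ runs over the tempiric representations.
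\end{proposition}

\begin{remark}\label{rem count}
An irreducible tempered representation is induced from a tempiric representation of a Levi subgroup, twisted by a unitary character of its split centre \cite{Afgoustidis}. Removing the twist does not change the restriction to $K$. That restriction is therefore the sum of the $\pi_\eta|_K$, over the lowest $K$-types $\eta$. So if $Q_K(M)$ is the restriction to $K$ of a direct sum of irreducible tempered representations of $G$, then $m_{\pi_\eta}(M)$ is the number of summands that have $\eta$ as a lowest $K$-type.
\end{remark}

\subsection{Reduced spaces}

For $\xi\in\kt$, consider the compact set $N_\xi:=\mu^{-1}(\xi+\kp_\lambda)$. Then $Z_{\xi,0}=K\times_TN_\xi$.

\begin{definition}
The \emph{reduced space at $\pi$} is $M_\pi:=N_\lambda/T$. Its \emph{quantisation} is
\[
Q(M_\pi):=\ind_K(Z_{\lambda,0})^K.
\]
\end{definition}
This integer only depends on an arbitrarily small neighbourhood of $N_\lambda$, and is zero if $M_\pi$ is empty. It is the index of a Dirac operator on $M_\pi$ in the regular case, and can be computed by a shift as in \cite{MS} in singular cases. To state this, we need the following notion.

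\begin{definition}
The manifold $M$ is \emph{tempered at $m\in M$} if
\begin{equation}\label{eq tempered}
h_{T_mM}(\beta)\ge h_\kg(\beta)\qquad\text{for all }\beta\in\kk_m.
\end{equation}
It is \emph{tempered} if it is tempered at every point.
\end{definition}
At the base point of $T^*(G/H)$, this inequality becomes $h_\kh\le h_{\kg/\kh}$. That is the temperedness criterion of Benoist and Kobayashi \cite{BK}, applied to elliptic rather than hyperbolic elements.

If $\mu(m)$ is a regular element of $\kg$, then $M$ is tempered at $m$. Indeed, $\kg/\kg_{\mu(m)}$ is a subquotient of $T_mM$, and $\beta\in\kk_m$ lies in the abelian algebra $\kg_{\mu(m)}$. Temperedness is preserved under products with arbitrary $G$-manifolds.

\begin{proposition}\label{prop reduced}
Let $M$ be $\pi$-proper.
\begin{enumerate}[(a)]
\item If $\xi\in\kt$, and $\mu$ is transverse to $\xi+\kp_\lambda$, then $N_\xi/T$ is a compact orbifold. It inherits a Clifford module, the index of whose Dirac operator is $\ind_K(Z_{\xi,0})^K$.
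\item Suppose that $G$ acts locally freely on a dense subset of $M$, and that $M$ is tempered at the points of $N_\lambda$. There is a $\delta>0$ such that for all $\xi=\lambda+\varepsilon(y+\zeta)$, with $0<\varepsilon<\delta$ and $\zeta\in\kt$ of norm less than $\delta$,
\[
Q(M_\pi)=\ind_K(Z_{\xi,0})^K.
\]
Almost every such $\xi$ satisfies the condition in (a).
\end{enumerate}
\end{proposition}

\subsection{The main result}

\begin{definition}\label{def exc}
A point $m\in M$ is \emph{exceptional for $\pi$} if there is a nonzero $\beta\in\kt_m$ such that
\[
\mu(m)\in\lambda+\beta+\kp_\lambda\qquad\text{and}\qquad\|\beta\|^2\le h_\kg(\beta)-h_{T_mM}(\beta).
\]
\end{definition}

\begin{theorem}[Quantisation commutes with reduction]\label{thm main}
Let $\pi$ be a tempiric representation, and let $M$ be $\pi$-proper. Then
\[
m_\pi(M)=Q(M_\pi)+\sum_\beta\ind_K(Z_{\lambda,\beta})^K,
\]
where the sum is over the finitely many $\beta\neq0$ for which $Z_{\lambda,\beta}$ contains a point $(m,eT)$ with $m$ exceptional for $\pi$. There are no exceptional points, so that
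\[
m_\pi(M)=Q(M_\pi),
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $M$ is tempered;
\item $\pi$ is in the discrete series, and $\kg_m$ is solvable for all $m$ in a dense subset of $M$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop coeff}, this gives the formula in the introduction.

\begin{corollary}\label{cor main}
If $\mu_K$ is proper and $M$ is tempered, then
\[
Q_K(M)=\sum_{\pi\text{ tempiric}}Q(M_\pi)\,\pi|_K.
\]
\end{corollary}

The next consequence needs no temperedness.

\begin{corollary}\label{cor finite}
If $M$ is $\pi$-proper and $m_\pi(M)\ne0$, then $\mu(M)$ contains a semisimple element whose elliptic part lies in $\kt$, at distance at most $r$ from $\lambda$. So if $\mu_K$ is proper, and the eigenvalues of the elements of $\mu(M)$ have bounded imaginary parts, then $Q_K(M)$ is the restriction to $K$ of a virtual representation of $G$ of finite length.
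\end{corollary}
\begin{proof}
By Theorem \ref{thm main}, there is a point $m$ that lies in $N_\lambda$ or is exceptional. So $\mu(m)=\lambda+\beta+\nu$, with $\beta\in\kt_m$, $\|\beta\|\le r$ and $\nu\in\kp_\lambda$. Since $\beta$ fixes $m$, it commutes with $\mu(m)$, and hence with $\nu$. Therefore $\lambda+\beta$ and $\nu$ are the elliptic and hyperbolic parts of $\mu(m)$. Under the additional assumptions, this bounds $\|\lambda\|$, which leaves finitely many $\pi$.
\end{proof}

\subsection{Examples}

In the following examples, the actions are not proper.

\begin{example}
Let $M$ be a regular semisimple coadjoint orbit with noncompact stabiliser, with a $\Spinc$-structure for which $\mu$ is the inclusion. Then $M$ is tempered. The map $\mu_K$ is proper, because $M$ is closed and $(\mu,\mu)$ is constant. Corollary \ref{cor main} shows that $Q_K(M)$ only involves tempiric representations whose parameter is conjugate to the elliptic part of the orbit. This agrees with \cite{HSW}. The corollary also applies to the product of $M$ with any other manifold as in this section, provided the total moment map for $K$ is proper.
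\end{example}

\begin{example}
Let $G=\mathrm{Sp}(2n,\R)$ act diagonally on $M=(\R^{2n})^N$, with $N$ even and positive. This is the phase space of the $N$th tensor power of the oscillator representation. The centre of $K=\mathrm{U}(n)$ has a definite Hamiltonian, so $\mu_K$ is proper. If $\beta\in\kt$ has coordinates $|b_1|\ge\dots\ge|b_n|$, then
\[
h_{T_mM}(\beta)=\frac N2\sum_j|b_j|,\qquad h_\kg(\beta)=\sum_j(n+1-j)|b_j|.
\]
So $M$ is tempered precisely if $N\ge2n$. In that range Corollary \ref{cor main} applies, even though all of $G$ fixes the origin.
\end{example}

\begin{example}
Let $G$ be noncompact, with a discrete series, and let $\Gamma<G$ be a torsion-free, cocompact lattice. On $M=T^*(\Gamma\backslash G)=\Gamma\backslash G\times\kg$, the moment map is the projection to $\kg$. It is proper, and takes all values, including nilpotent ones. The group $K$ acts freely, so $M$ is tempered. Theorem \ref{thm main} applies to every $\pi$ in the discrete series, and $M_\pi=\Gamma\backslash G/T$. This is the manifold on which the multiplicity of $\pi$ in $L^2(\Gamma\backslash G)$ is computed, for sufficiently regular $\lambda$, in \cite{Schmid}.
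\end{example}

\begin{example}\label{ex sharp}
Corrections do occur, and already when equality holds in Definition \ref{def exc}. In both cases below, we identify $\kt$ with $\R$ so that the weights are the integers, and rescale the inner product accordingly.

Let $G=\mathrm{SL}(2,\R)$ act on a point. Then $Q_K(M)=(\pi_0-\pi_2-\pi_{-2})|_K$, where $\pi_0$ is in the spherical principal series and $\pi_{\pm2}$ are in the discrete series. For $\pi_2$ we have $\lambda=1$, and the reduced space is empty. The point is exceptional, with $\beta=-1$ and $h_\kg(\beta)=1$.

Let $G=\mathrm{SL}(2,\C)$ act on $M=\C^2$, with the real part of the complex symplectic form. Every $K$-type occurs once in $\pm Q_K(M)$, so $\pm Q_K(M)=(\pi_0+\pi_1)|_K$. For $\pi_1$ we have $\lambda=1$. The reduced space is empty, because $\mu(M)$ consists of nilpotent elements. The origin is exceptional, with $\beta=-1$, $h_\kg(\beta)=2$ and $h_{T_0M}(\beta)=1$. The generic stabiliser is abelian here, so case (ii) of Theorem \ref{thm main} does not extend to all tempiric representations.
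\end{example}

\subsection{Idea of the proof}

We show that the integer $I(\xi)$ in \eqref{eq I} does not depend on $\xi$. So $m_\pi(M)=I(\lambda)$, and the term for $\beta=0$ in $I(\lambda)$ is $Q(M_\pi)$. The other terms vanish if the weights of $\beta$ in Theorem \ref{thm PV} are positive. This strategy is the one used for compact groups in \cite{HSDuke, ParadanLoc, PVActa}.

The new difficulty is that the bundle $W$, which singles out one representation of $G$, has weights that spread far from $\lambda$. The definition of Vogan's parameter as a nearest point projection bounds this spread by the polytope $P_\kp$, and the localisation formula costs a further $P_\kk$. The total loss is $h_\kg(\beta)$, and the weights on $T_mM$ can make up for it. Polytopes of this kind play a similar role in the work of \v{S}penko and Van den Bergh \cite{SVdB} on derived categories of quotient stacks.

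Only $K$-equivariant index theory is used. The group $G$ enters the geometry through equivariance of $\mu$, and this is why its action does not have to be proper.

\section{Decomposing $K$-characters}\label{sec decomp}

In this section, we find the basis dual to the tempiric representations, and prove Proposition \ref{prop coeff}. Fix $\pi=\pi_\eta$.

\subsection{The position of the lowest $K$-type}

\begin{lemma}\label{lem y}
The element $y$ in \eqref{eq y} lies in $P_{\kp_\lambda}$. If $\beta\in\kt$ and $h_{\kp_\lambda}(\beta)=0$, then $\beta$ is central in $\kg_\lambda$.
\end{lemma}
\begin{proof}
The nearest point $z=\eta+2\rho_c-\lambda$ maximises $(\lambda,\cdot)$ on $P_\kg$. So $z=\rho(\ku)+z'$, with $z'\in P_{\kg_\lambda}$. Since $\lambda$ is dominant, $\rho_c=\rho(\ku_\kk)+\rho_c'$, where $\rho_c'$ is half the sum of the positive roots of $\kk_\lambda$. Hence $y=z'-\rho_c'$. If $\beta\in\kt$ is dominant for $\kk_\lambda$, then
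\[
(y,\beta)\le h_{\kg_\lambda}(\beta)-h_{\kk_\lambda}(\beta)=h_{\kp_\lambda}(\beta).
\]
The elements $\lambda$ and $\rho(\ku_\kp)$ are orthogonal to the roots of $\kk_\lambda$. So by \eqref{eq y}, $y$ is strictly dominant for $\kk_\lambda$. On an orbit of the Weyl group of $\kk_\lambda$, the function $(y,\cdot)$ is therefore largest at the dominant element, while $h_{\kp_\lambda}$ is constant. So the inequality holds for all $\beta\in\kt$, which means that $y\in P_{\kp_\lambda}$.

If $h_{\kp_\lambda}(\beta)=0$, then $\beta$ centralises $\kp_\lambda$, and is orthogonal to $P_{\kp_\lambda}$. For a root $\alpha$ of $\kk_\lambda$, this polytope contains $y$ and its reflection $s_\alpha y$. Their difference is a nonzero multiple of $\alpha$, so $(\alpha,\beta)=0$.
\end{proof}

\subsection{The dual basis}

For any weight $\nu$, let $\chi_\nu$ be the virtual character of $K$ given by Weyl's character formula. It is zero, or plus or minus an irreducible character. For $\Pi\in\Rhat(K)$, we write $[\Pi:\chi_\nu]$ for the corresponding signed multiplicity. If $A$ is a subset of the list of weights of $\ku_\kp$, taken with multiplicities, let $\langle A\rangle$ be the sum of its members. Define
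\[
e_\pi:=\sum_A(-1)^{|A|}\chi_{\eta-\langle A\rangle}.
\]

\begin{proposition}\label{prop dual}
For every tempiric representation $\pi'$, the number $[\pi'|_K:e_\pi]$ is $1$ if $\pi'=\pi$, and $0$ otherwise.
\end{proposition}

The proof combines two opposite inequalities, obtained by the methods of Chapter 5 of \cite{VoganBook}.

\begin{lemma}\label{lem upper}
If $\nu$ is dominant and $\chi_{\eta-\langle A\rangle}=\pm\chi_\nu$, then $\|\lambda(\nu)\|\le\|\lambda\|$. Equality holds only if $A$ is empty.
\end{lemma}
\begin{proof}
There is an element $w$ of the Weyl group of $K$ with $w(\nu+\rho_c)=\eta+\rho_c-\langle A\rangle$. By \eqref{eq y} and Lemma \ref{lem y}, we have $w(\nu+2\rho_c)=\lambda+z_A$, where
\[
z_A:=\bigl(\rho(\ku_\kp)-\langle A\rangle\bigr)+y+w\rho_c\quad\in P_{\kp/\kp_\lambda}+P_{\kp_\lambda}+P_\kk=P_\kg.
\]
Since $P_\kg$ is invariant under $w$, the number $\|\lambda(\nu)\|$ is the distance from $\lambda+z_A$ to $P_\kg$. This is at most $\|\lambda\|$. If equality holds, then $z_A$ is the nearest point, so it maximises $(\lambda,\cdot)$ on $P_\kg$. But $z_A+\langle A\rangle\in P_\kg$ as well, and $(\lambda,\langle A\rangle)>0$ unless $A$ is empty.
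\end{proof}

\begin{lemma}\label{lem lower}
If $\pi'=\pi_{\eta'}$ and $[\pi'|_K:e_\pi]\ne0$, then $\|\lambda(\eta')\|\ge\|\lambda\|$.
\end{lemma}
\begin{proof}
Let $V$ be the Harish-Chandra module of $\pi'$. There is a $K_\lambda$-equivariant spectral sequence from $H^*(\ku_\kk,V)\otimes\Lambda\ku_\kp^*$ to $H^*(\ku,V)$; see Section 5.2 of \cite{VoganBook}. By Kostant's theorem, the $K_\lambda$-type with highest weight $\kappa$ has finite multiplicity in $H^*(\ku_\kk,V)$, and multiplicity $[V:\chi_\kappa]$ in its Euler characteristic. By Brauer's formula for tensor products, its multiplicity in the Euler characteristic of $H^*(\ku,V)$ is therefore
\[
\sum_A(-1)^{|A|}[V:\chi_{\kappa+\langle A\rangle}].
\]
Take $\kappa=\eta-2\rho(\ku_\kp)$. Replacing $A$ by its complement, we see that this sum is $\pm[V:e_\pi]$. So the $K_\lambda$-type $\kappa$ occurs in $H^*(\ku,V)$.

The element $\lambda$ is central in $\kg_\lambda$. By the Casselman--Osborne theorem \cite{CO} and Theorem \ref{thm Vogan}(b), its weights on $H^*(\ku,V)$ are of the form $(w\lambda(\eta')-\rho(\ku),\lambda)$, for $w$ in the Weyl group of $\kg_\C$. On the other hand, $(y,\lambda)=0$ and $(\rho_c,\lambda)=(\rho(\ku_\kk),\lambda)$, so \eqref{eq y} gives
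\[
(\kappa,\lambda)=\|\lambda\|^2-(\rho(\ku),\lambda).
\]
Hence $(w\lambda(\eta'),\lambda)=\|\lambda\|^2$ for some $w$. The Weyl group acts isometrically on the Euclidean space $\kt\oplus\ii\,\kp^T$, so the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop dual}]
Let $\pi'=\pi_{\eta'}$. By Lemma \ref{lem lower}, we may assume that $\|\lambda(\eta')\|\ge\|\lambda\|$. Suppose that $\chi_{\eta-\langle A\rangle}=\pm\chi_\nu$, for a $K$-type $\nu$ of $\pi'$. Theorem \ref{thm Vogan}(a) and Lemma \ref{lem upper} give
\[
\|\lambda(\eta')\|\le\|\lambda(\nu)\|\le\|\lambda\|.
\]
Both inequalities must be equalities. So $\nu=\eta'$, the set $A$ is empty, and $\eta=\eta'$. This one term contributes the multiplicity of $\eta$ in $\pi$, which is $1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop coeff}}

Suppose that $\mu_K$ is proper. By Proposition \ref{prop dual}, the coefficient of $\pi|_K$ in $Q_K(M)$ is $[Q_K(M):e_\pi]$. We show that this equals $I(0)$.

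Let $\beta$ be dominant, and let $Z_\beta\subset M$ be the corresponding piece in the definition of $Q_K(M)$. Let $U$ be a relatively compact, invariant neighbourhood of $Z_\beta$, whose closure contains no other zeroes of $v^{\mu_K}$. All zeroes of $v^{\psi_0}$ in $\overline U\times K/T$ lie in $Z_\beta\times K/T$. So we can scale the potential to zero without changing $\ind_K(Z_{0,\beta})$.

Write $v^{\psi_0}=(v_1,v_2)$, according to the two factors. If $0\le s\le1$ and $(v_1,sv_2)$ is orthogonal to the orbit, then $\|v_1\|^2+s\|v_2\|^2=0$, so $v_1=0$. Hence scaling $v_2$ to zero in \eqref{eq symbol} is a homotopy of transversally elliptic symbols on $U\times K/T$. It ends at the product of the symbol defining $\ind_K(Z_\beta)$ and the symbol of the Dirac operator on
\[
K\times_T\bigl(\Lambda\kn_c\otimes\C_\eta\otimes\Lambda\ku_\kp^*\bigr)^*.
\]
By the Borel--Weil--Bott theorem, the latter operator has index $e_\pi^*$. By multiplicativity of the index \cite{Atiyah, PVWitten},
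\[
\ind_K(Z_{0,\beta})=\ind_K(Z_\beta)\otimes e_\pi^*.
\]
Taking invariant parts and summing over $\beta$ completes the proof. \hfill$\square$

\section{Local estimates}\label{sec local}

It remains to prove Theorem \ref{thm main} and Proposition \ref{prop reduced}.

\subsection{A vanishing criterion}

Consider the general setting of Subsection \ref{sec loc ind}, with $\psi$ a moment map. Let $x\in\Zeroes(v^\psi)$, and $\beta:=\psi(x)$. Let $2\theta(x)$ be the weight of $\beta$ on the fibre at $x$ of the determinant line bundle, and $w(x)$ its smallest weight on $W_x$. Set
\[
d(x):=\theta(x)+w(x)+h_{T_xX}(\beta)-2h_\kk(\beta).
\]
This function is $K$-invariant. It is locally constant on $\Zeroes(v^\psi)$, by Lemma \ref{lem finite} and because weights are locally constant on $X^\beta$. For the zero potential, the following criterion is due to Paradan and Vergne \cite{PVActa}.

\begin{proposition}\label{prop vanish}
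If $d>0$ on a piece $Z$, then $\ind_K(Z)^K=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem finite} and additivity, we may assume that $\psi(Z)=\Ad(K)\beta$. Then $\beta\neq0$, since $d$ vanishes where $\psi$ does.

First suppose that $\Theta=0$, and apply Theorem \ref{thm PV}(a). The weight of $\beta$ on $\cS_\beta$ at $x$ is $\theta(x)+h_{T_xX}(\beta)$. Its weights on $\Sym(\cN)$ are nonnegative, and those on $\Lambda(\kk/\kk_\beta)_\C$ are at least $-2h_\kk(\beta)$. Because $\beta$ acts trivially on $X^\beta$, its weights on $A$ are weights on the fibres of the Clifford module. So all weights of $\beta$ on the virtual representation being induced are at least $\min_Zd>0$. Frobenius reciprocity gives the claim.

We reduce the general case to this one by doubling. Choose a relatively compact, invariant neighbourhood $U$ of $Z$ such that $Z(\psi)\cap\overline U=Z$, and $d>0$ on $\Zeroes(v^\psi)\cap\overline U$. The invariant function $f:=|\det\Theta|^2$ is positive on the compact set $\Zeroes(v^\psi)\cap\partial U$. Let $\varepsilon>0$ be a regular value of $f$ that is smaller than all its values on that set. Consider the $K$-manifold
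\[
\widehat X:=\{(x,s)\in U\times\R;\ f(x)+s^2=\varepsilon\},
\]
with its projection $p$ to $U$, and the moment map $\widehat\psi:=\psi\circ p$. The set of zeroes of $v^{\widehat\psi}$ is $p^{-1}(\Zeroes(v^\psi))$, which is compact by the choice of $\varepsilon$. The outward normal gives an isomorphism $T\widehat X\oplus\R\cong p^*TX\oplus\R$. So $\widehat X$ has a $\Spinc$-structure whose determinant line bundle is pulled back from $X$, and which agrees with the one on $X$ where $s>0$.

Let $0<\delta<\sqrt\varepsilon$. Then $p^*\Theta$ is invertible where $|s|<\delta$. Set $\widehat W^-:=p^*W^-$. Define $\widehat W^+$ by gluing $p^*W^+$ over $\{s>-\delta\}$ to $p^*W^-$ over $\{s<\delta\}$, using $\Theta$. The map $\widehat W^+\to\widehat W^-$ that equals $\Theta$ on the first set and the identity on the second defines a potential $\widehat\Theta$. For these data, $Z(\widehat\psi)=Z\times\{\sqrt\varepsilon\}$, and the index of this piece is $\ind_K(Z)$.

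Since $v^{\widehat\psi}$ has a compact set of zeroes, we can now scale $\widehat\Theta$ to zero without changing the index. The function $d$ for the new data is at least $d\circ p$, which is positive. So the first case applies.
\end{proof}

\subsection{The main estimate}

We return to the data of Subsection \ref{sec mult}. Every $K$-orbit in $Z(\psi_\xi)$ contains a point $(m,eT)$. At such a point, $\beta:=\mu_K(m)-\xi$ fixes both $eT$ and $m$. So
\begin{equation}\label{eq zero}
\beta\in\kt_m\qquad\text{and}\qquad\mu(m)\in\xi+\beta+\kp_\lambda.
\end{equation}

\begin{lemma}\label{lem estimate}
In this situation,
\[
d(m,eT)=\|\beta\|^2+(\xi-\lambda,\beta)+\bigl(h_{T_mM}(\beta)-h_\kg(\beta)\bigr)+\bigl(h_{\kp_\lambda}(\beta)-(y,\beta)\bigr).
\]
The last term is nonnegative. In particular, $\ind_K(Z)^K=0$ for every piece $Z\subset Z(\psi_\xi)$ on which $\|\psi_\xi\|>\|\xi-\lambda\|+r$.
\end{lemma}
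\begin{proof}
At $x=(m,eT)$, we have
\[
\begin{split}
\theta(x)&=(\xi+\beta,\beta)-(\rho_c,\beta);\\
w(x)&=-(\eta,\beta)+(\rho(\ku_\kp),\beta)-h_{\kp/\kp_\lambda}(\beta);\\
h_{T_xX}(\beta)&=h_{T_mM}(\beta)+h_\kk(\beta).
\end{split}
\]
Add these, subtract $2h_\kk(\beta)$, and use \eqref{eq y} and the equality $h_\kg=h_\kk+h_{\kp/\kp_\lambda}+h_{\kp_\lambda}$. This gives the formula. Its last term is nonnegative by Lemma \ref{lem y}. So $d(x)\ge\|\beta\|\bigl(\|\beta\|-\|\xi-\lambda\|-r\bigr)$, and Proposition \ref{prop vanish} gives the final claim.
\end{proof}

\subsection{Independence of the level}

As $\xi$ varies, zeroes of $v^{\psi_\xi}$ may cross the boundary of any fixed region. The next argument shows that this does not affect invariant parts.

\begin{proposition}\label{prop const}
The integer $I(\xi)$ is independent of $\xi\in\kt$.
\end{proposition}
\begin{proof}
We show that $I$ is constant near a given $\xi_0\in\kt$. Choose
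\[
R>\|\xi_0-\lambda\|+r+2,
\]
not equal to a value of $\|\psi_{\xi_0}\|$ on $Z(\psi_{\xi_0})$. The set $X_\Theta\cap\{\|\psi_{\xi_0}\|\le R\}$ is compact. Let $U'$ be a relatively compact, invariant open neighbourhood of it, and set $U:=U'\cap\{\|\psi_{\xi_0}\|<R\}$. On the compact set $\partial U\cap X_\Theta$ we have $\|\psi_{\xi_0}\|=R$, so $v^{\psi_{\xi_0}}$ has no zeroes there. The same is then true for $v^{\psi_\xi}$, for all $\xi$ in a ball around $\xi_0$ of radius less than $1$. By homotopy invariance, $\ind_K(Z(\psi_\xi)\cap U)$ is constant on this ball.

Let $\xi$ be in this ball. If $\|\beta\|\le\|\xi-\lambda\|+r$, then $\|\psi_{\xi_0}\|<R$ on $Z_{\xi,\beta}$, so $Z_{\xi,\beta}\subset U$. For the other $\beta$, Lemma \ref{lem estimate} applies to both pieces $Z_{\xi,\beta}$ and $Z_{\xi,\beta}\cap U$. Hence $I(\xi)=\ind_K(Z(\psi_\xi)\cap U)^K$.
\end{proof}

\subsection{Cross-sections}

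The following lemma takes the place of the slice theorem, which is not available for the action of $G$.

\begin{lemma}\label{lem cross}
Let $m\in M$, and suppose that $\mu(m)=\xi+\nu$, with $\xi\in\kt$ and $\nu\in\kp_\xi$. Write $\kl:=\kg_\xi$. Then $\mu$ is transverse to $\kl$ at $m$, so $Y:=\mu^{-1}(\kl)$ is a submanifold near $m$. For all $\beta\in\kt_m$,
\[
h_{T_mM}(\beta)=h_{\kg/\kl}(\beta)+h_{T_mY}(\beta).
\]
If $h_{T_mY}(\beta)=0$, then the stabiliser algebra of every point in some nonempty open subset of $M$ contains a conjugate of the ideal of $\kl$ generated by $\beta$.
\end{lemma}
\begin{proof}
On the orthogonal complement $\kl^\perp$, the map $\ad(\xi)$ has nonzero imaginary eigenvalues. It commutes with $\ad(\nu)$, which has real eigenvalues. So $\ad(\mu(m))$ is invertible on $\kl^\perp$. By equivariance, $T_m\mu$ therefore maps $\kl^\perp\cdot m$ isomorphically onto $\kl^\perp$. This proves transversality, and gives the $\kt_m$-invariant decomposition $T_mM=\kl^\perp\cdot m\oplus T_mY$. The formula follows.

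If $h_{T_mY}(\beta)=0$, then the torus generated by $\beta$ acts trivially on $T_mY$, and hence on an open neighbourhood $Y_0$ of $m$ in $Y$. The vector fields induced by $\kl$ are tangent to $Y$. Those that vanish on $Y_0$ form an ideal, which contains $\beta$. Finally, $G\cdot Y_0$ is a neighbourhood of $m$, by the decomposition of $T_mM$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

By Proposition \ref{prop const},
\[
m_\pi(M)=I(\lambda)=Q(M_\pi)+\sum_{\beta\ne0}\ind_K(Z_{\lambda,\beta})^K.
\]
Let $(m,eT)\in Z(\psi_\lambda)$, and suppose that $\beta:=\mu_K(m)-\lambda$ is nonzero. By Lemma \ref{lem estimate},
\[
d(m,eT)\ge\|\beta\|^2+h_{T_mM}(\beta)-h_\kg(\beta).
\]
In view of \eqref{eq zero}, this is positive unless $m$ is exceptional, in which case $\|\beta\|\le r$. So the first statement follows from Proposition \ref{prop vanish}. In case (i), there are clearly no exceptional points.

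For case (ii), we adapt an inequality used for compact groups in \cite{PVActa}. Suppose that $m$ is exceptional. Since $\kp_\lambda=0$, we have $\mu(m)=\lambda+\beta\in\kt$. Apply Lemma \ref{lem cross}, with $\kl=\kg_{\lambda+\beta}$. The inequality in Definition \ref{def exc} becomes
\begin{equation}\label{eq ds 1}
\|\beta\|^2+h_{T_mY}(\beta)\le h_\kl(\beta).
\end{equation}
Call a root $\alpha$ of $\kl$ positive if $(\alpha,\lambda)>0$, and let $\rho_\kl$ be half the sum of these roots. Let $\lambda_\kl$ be the orthogonal projection of $\lambda$ to their span. For every root $\alpha$ of $\kl$, we have $(\alpha,\beta)=-(\alpha,\lambda)$. So the projection of $\beta$ to this span is $-\lambda_\kl$, and $h_\kl(\beta)=(\rho_\kl,\lambda_\kl)$. Because $\lambda$ pairs to a positive integer with every positive coroot, $\lambda_\kl-\rho_\kl$ is dominant. Dominant elements of the span of the roots have nonnegative inner products, so
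\begin{equation}\label{eq ds 2}
h_\kl(\beta)=(\rho_\kl,\lambda_\kl)\le\|\lambda_\kl\|^2\le\|\beta\|^2.
\end{equation}
Comparing \eqref{eq ds 1} and \eqref{eq ds 2}, we find that $h_{T_mY}(\beta)=0$ and $\beta=-\lambda_\kl$. So $\beta$ is a nonzero element of $[\kl,\kl]$, and the ideal it generates is semisimple and nonzero. By Lemma \ref{lem cross}, the stabiliser algebras on a nonempty open set are not solvable. This contradicts the assumption in (ii). \hfill$\square$

\subsection{Proof of Proposition \ref{prop reduced}}

(a) Transversality means that the map $M\to\kk\oplus\kp/\kp_\lambda$ induced by $\mu$ is a submersion along $N_\xi$. So near $Z_{\xi,0}$, the set $X_\Theta$ is an invariant submanifold, and the restriction of $\psi_\xi$ to it is a submersion along $Z_{\xi,0}$. Its normal bundle has fibre $\kp/\kp_\lambda$, and the component of $\mu$ in $\kp/\kp_\lambda$ serves as the normal coordinate in a tubular neighbourhood. Define the spinor bundle $\cS_0$ on $X_\Theta$ by an isomorphism of graded Clifford modules
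\[
\cS_X|_{X_\Theta}\cong\cS_0\otimes(\Lambda\ku_\kp)^*.
\]
(We denote representations of $T$ and their associated bundles by the same symbols.)

The potential is invertible off $X_\Theta$, and $v^{\psi_\xi}$ is tangent to $X_\Theta$. So we may deform this vector field linearly to the horizontal lift of its restriction to $X_\Theta$. The symbol \eqref{eq symbol} then becomes a product of two factors. One is the symbol without potential on $X_\Theta$, for the Clifford module $\cS_0\otimes\C_{-\eta}$. The other acts on
\[
(\Lambda\ku_\kp)^*\otimes\Lambda\ku_\kp\cong\Lambda(\kp/\kp_\lambda)_\C,
\]
through the Clifford actions by the normal covector and the normal coordinate. This second factor is the Thom class. The index is invariant under the Thom homomorphism \cite[Lecture 4]{Atiyah}, so we can compute it on $X_\Theta$. There Theorem \ref{thm PV}(b) applies, and $Z_{\xi,0}/K=N_\xi/T$.

\medskip\noindent
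(b) For $m\in M$ and $\beta\in\kt_m$, set
\[
F_m(\beta):=h_{T_mM}(\beta)-h_\kg(\beta)+h_{\kp_\lambda}(\beta).
\]
We claim that $F_m(\beta)>0$ if $m\in N_\lambda$ and $\beta\ne0$. If $h_{\kp_\lambda}(\beta)>0$, this follows from \eqref{eq tempered}. Otherwise, $\beta$ is central in $\kg_\lambda$ by Lemma \ref{lem y}. Then Lemma \ref{lem cross}, with $\xi=\lambda$, gives $F_m(\beta)=h_{T_mY}(\beta)$. By the same lemma this is positive, because the action is locally free on a dense set.

Cover $N_\lambda$ by finitely many invariant tubular neighbourhoods of orbits $T\cdot m_j$, with $m_j\in N_\lambda$, and let $B$ be their union. For $m$ in the $j$th neighbourhood, $\kt_m\subset\kt_{m_j}$, and $T_mM\cong T_{m_j}M$ as representations of $\kt_m$. So there is an $a>0$ such that for all $m\in B$ and $\beta\in\kt_m$,
\begin{equation}\label{eq strict}
h_{T_mM}(\beta)\ge h_\kg(\beta)\qquad\text{and}\qquad F_m(\beta)\ge a\|\beta\|.
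\end{equation}
Let $U\subset K\times_TB$ be a relatively compact, invariant neighbourhood of $Z_{\lambda,0}$ such that $Z(\psi_\lambda)\cap\overline U=Z_{\lambda,0}$. If $\xi$ is close enough to $\lambda$, then $Z_{\xi,0}\subset U$ by $\pi$-properness, and by homotopy invariance
\[
Q(M_\pi)=\ind_K(Z(\psi_\xi)\cap U)^K.
\]
Suppose in addition that $\xi=\lambda+\varepsilon(y+\zeta)$, with $0<\varepsilon<1$ and $\|\zeta\|<a$. Let $(m,eT)\in Z(\psi_\xi)\cap U$, and $\beta:=\mu_K(m)-\xi$. By Lemma \ref{lem y},
\[
h_{\kp_\lambda}(\beta)-(1-\varepsilon)(y,\beta)\ge\varepsilon h_{\kp_\lambda}(\beta).
\]
So Lemma \ref{lem estimate} and \eqref{eq strict} imply that
\[
d(m,eT)\ge\|\beta\|^2+\varepsilon(\zeta,\beta)+\varepsilon F_m(\beta)\ge\|\beta\|^2.
\]
By Proposition \ref{prop vanish}, only the piece $Z_{\xi,0}$ contributes. This proves the equality in (b).

By Lemma \ref{lem cross}, $\mu$ is transverse to $\kg_\lambda$ along a $K_\lambda$-invariant open neighbourhood $Y$ of $N_\lambda$ in $\mu^{-1}(\kg_\lambda)$. This neighbourhood contains $N_\xi$ for $\xi$ near $\lambda$. For such $\xi$, the map $\mu$ is transverse to $\xi+\kp_\lambda$ if $\xi$ is a regular value of $\mu_K\colon Y\to\kk_\lambda$. By Sard's theorem, the critical values form a $K_\lambda$-invariant null set in $\kk_\lambda$. By Weyl's integration formula, this set meets $\kt$ in a null set. \hfill$\square$

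\noindent\emph{Correction.} The third author of \cite{HSW} is Shilin Yu; the name is misspelt as ``Wu'' in the introduction.

\end{document}
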